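\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*),font=\upshape,leftmargin=*}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pw}{\langle p-1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The zero-free disk in $\ell^p_A$]{The zero-free disk for optimal polynomial approximants in $\ell^p_A$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

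\begin{abstract}
Cheng, Ross and Seco proved that, for $1<p<\infty$ and $p\neq 2$, the zeros of optimal polynomial approximants in $\ell^p_A$ fill the complement of a closed disk of radius $1/\tau_p$, where $1<\tau_p<2$. We give a short, self-contained proof of this theorem. H\"older's inequality in two dimensions and a telescoping sum exclude the disk, and polynomials whose coefficients form two geometric progressions produce every other point. The proof also gives an explicit formula for $\tau_p$, which shows it to be Franchetti's constant from the theory of minimal projections.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$. A power series $f(z)=\sum_{k=0}^\infty a_kz^k$ with complex coefficients belongs to $\ell^p_A$ when
\[
\|f\|_p:=\Big(\sum_{k=0}^\infty |a_k|^p\Big)^{1/p}<\infty .
\]
This is a Banach space of analytic functions on the open unit disk $\D$. To decide whether $f\neq 0$ is cyclic for the shift operator, one asks how well its polynomial multiples approximate the constant $1$. Write $\mathscr{P}_n$ for the polynomials of degree at most $n$. Since the norm is strictly convex, exactly one $\phi\in\mathscr{P}_n$ minimizes $\|1-\phi f\|_p$. It is denoted by $p_{n,f}$ and called an \emph{optimal polynomial approximant} of $1/f$. Our subject is the set of points at which such a polynomial can vanish.

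\begin{Definition}
Let $\Omega_p$ be the set of all zeros of the polynomials $p_{n,f}$, where $n\geq 1$, $f\in\ell^p_A$ and $f(0)\neq 0$.
\end{Definition}

In the Hardy space $\ell^2_A$ one has $\Omega_2=\C\setminus\overline{\D}$; see \cite{BKLSS}. Cheng, Ross and Seco \cite[Theorem 1.2]{CRS} discovered that for every other $p$ the zeros enter $\D$, and they determined the shape of $\Omega_p$. We prove their theorem in the following explicit form, in which $p'=p/(p-1)$.

\begin{Theorem}\label{main}
Let $1<p<\infty$, $p\neq 2$, and put
\begin{equation}\label{tau}
\tau_p:=\max_{0\leq\alpha\leq 1}\big(\alpha^{p-1}+(1-\alpha)^{p-1}\big)^{1/p}\big(\alpha^{p'-1}+(1-\alpha)^{p'-1}\big)^{1/p'}.
\end{equation}
Then $1<\tau_p<2$ and $\Omega_p=\C\setminus\frac{1}{\tau_p}\overline{\D}$. Moreover, each point of $\Omega_p$ is the zero of $p_{1,f}$ for some polynomial $f$ with $f(0)=1$.
\end{Theorem}

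In \cite{CRS} the number $\tau_p$ is described only implicitly. The right side of \eqref{tau} is a known constant: Franchetti \cite{Fra} showed that it is the norm of the projection $g\mapsto g-\int_0^1 g$ on $L^p[0,1]$ (see \cite{SS} for the history). Its connection with optimal approximants appears to be new.

The proof in \cite{CRS}, the only earlier one that we know of, has several stages. A connectedness argument shows that the complement of $\Omega_p$ is a disk. Pythagorean inequalities bound its radius from below, and two families of examples bound it from above. To find the radius and settle the boundary circle, the problem is reduced to polynomials with positive coefficients, Lagrange multipliers give a nonlinear recurrence, and the orbits of a multivalued dynamical system are analyzed.

Here those stages are replaced by one inequality in one real variable, and the ranges $p<2$ and $p>2$ are treated together. We start, as in \cite{CRS}, by using Birkhoff--James orthogonality to reduce membership in $\Omega_p$ to the vanishing of a single series (Lemma \ref{criterion}). The inequality is Lemma \ref{key}. It bounds the series from below by a telescoping sum, which excludes the disk together with its boundary (Proposition \ref{excluded}). Its two cases of equality provide polynomials that account for all the remaining points (Proposition \ref{attained}). Section \ref{implicit}, which is not needed for Theorem \ref{main}, recovers the implicit description of $\tau_p$.

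Several ingredients have precedents. Lemma \ref{key} is close in spirit to M\'ori's proof \cite{Mor} of Franchetti's formula, which passes through two-point distributions, although we use neither author's theorem. Summing a pointwise bound that telescopes is familiar from Elliott's proof of Hardy's inequality \cite[Theorem 326]{HLP}. Averaging over rotations is the classical way to extend an $L^p$ inequality from real to complex scalars \cite[Ch.~IV]{Zyg}. Finally, the two ratios in our examples turn out to be fixed points of the dynamical system in \cite{CRS}.

\section{Notation}

From now on $p\in(1,\infty)\setminus\{2\}$ is fixed and $\tau=\tau_p$ is defined by \eqref{tau}. Following \cite{CRS}, put $u^{\pw}:=|u|^{p-2}\overline{u}$ for complex $u\neq 0$, and $0^{\pw}:=0$. Then
\[
(uv)^{\pw}=u^{\pw}v^{\pw}\quad\text{and}\quad u^{\pw}u=|u|^p,
\]
and on $\R$ the map $u\mapsto u^{\pw}$ is odd, continuous and strictly increasing.

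Let $f(z)=\sum a_kz^k$ and $g(z)=\sum b_kz^k$ belong to $\ell^p_A$. \emph{Birkhoff--James orthogonality}, written $f\perp_p g$, means that $\|f+\lambda g\|_p\geq\|f\|_p$ for every $\lambda\in\C$. The standard test for it \cite{Jam} is
\begin{equation}\label{BJ}
f\perp_p g\iff\sum_{k=0}^\infty a_k^{\pw}b_k=0.
\end{equation}
Indeed, $\|f+\lambda g\|_p^p$ is a convex function of $\lambda$, and its derivative at $0$ in the direction $\mu\in\C$ is $p\Re\big(\mu\sum a_k^{\pw}b_k\big)$. By \eqref{BJ}, the set $\{g: f\perp_p g\}$ is a linear subspace. Directly from the definitions, a polynomial $\phi\in\mathscr{P}_n$ satisfies
\begin{equation}\label{optimal}
\phi=p_{n,f}\iff 1-\phi f\perp_p g\ \text{ for all } g\in f\mathscr{P}_n .
\end{equation}

\section{A criterion for membership in $\Omega_p$}

For $t>0$ and $f(z)=\sum a_kz^k$ in $\ell^p_A$, define
\[
E_t(f):=\sum_{k=0}^\infty (ta_k-a_{k+1})^{\pw}a_k .
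\]
The series converges absolutely by H\"older's inequality. The next lemma is a version of the reduction in \cite[Section 3]{CRS}.

\begin{Lemma}\label{criterion}
\hfill
\begin{enumerate}
\item The set $\Omega_p$ is invariant under rotations and does not contain $0$.
\item If $t>0$ and $1/t\in\Omega_p$, then $E_t(f)=0$ for some $f\in\ell^p_A$ with $f(0)\neq 0$.
\item If $t>0$, $f(0)\neq 0$ and $E_t(f)=0$, then $p_{1,f}(1/t)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The substitution $z\mapsto e^{i\theta}z$ preserves norms and degrees, so the optimal approximant for $f(e^{i\theta}z)$ is $p_{n,f}(e^{i\theta}z)$. If $f(0)\neq0$, then $1\not\perp_p f$ by \eqref{BJ}. Hence
\[
|1-p_{n,f}(0)f(0)|\leq\|1-p_{n,f}f\|_p<1,
\]
and so $p_{n,f}(0)\neq 0$.

(b) Suppose that $g(0)\neq 0$ and $p_{n,g}=(1-tz)\psi$ with $\psi\in\mathscr{P}_{n-1}$. Put $f=\psi g$. Then $f(0)\neq 0$ by (a). Since $zf\in g\mathscr{P}_n$, \eqref{optimal} gives $1-(1-tz)f\perp_p zf$. By \eqref{BJ}, this is the equation $E_t(f)=0$.

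(c) Put $h=(1-tz)f$ and choose $\lambda\in\C$ to minimize $\|1-\lambda h\|_p$, so that $1-\lambda h\perp_p h$. We also have $1-\lambda h\perp_p zf$, because the corresponding sum in \eqref{BJ} is $\lambda^{\pw}E_t(f)=0$. As $h$ and $zf$ span $f\mathscr{P}_1$, it follows from \eqref{optimal} that $p_{1,f}=\lambda(1-tz)$.
\end{proof}

\section{The disk excluded from $\Omega_p$}

In this section $\beta$ stands for $1-\alpha$, and
\[
C(\alpha):=(\alpha^{p-1}+\beta^{p-1})^{1/p}(\alpha^{p'-1}+\beta^{p'-1})^{1/p'}
\]
is the continuous function whose maximum on $[0,1]$ is $\tau$. Its two factors are the $\ell^p$ norm of $(\alpha^{1/p'},\beta^{1/p'})$ and the $\ell^{p'}$ norm of $(\alpha^{1/p},\beta^{1/p})$.

\begin{Lemma}\label{bounds}
$1<\tau<2$.
\end{Lemma}

\begin{proof}
Both sums in $C(\alpha)$ are less than $2$, so $C(\alpha)<2^{1/p}2^{1/p'}=2$. The two vectors above have scalar product $\alpha+\beta=1$, so $C(\alpha)\geq 1$ by H\"older's inequality. Equality at $\alpha=2/3$ would require $2^{p-1}=2^{p'-1}$, that is, $p=2$.
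\end{proof}

Both inclusions in Theorem \ref{main} come from the following inequality.

\begin{Lemma}\label{key}
There are numbers $\xi_1$ and $\xi_2$, with $0<\xi_1<1<\tau<\xi_2$, such that
\begin{equation}\label{c}
c:=\frac{(\tau-\xi_1)^{p-1}}{1-\xi_1^p}=\frac{(\xi_2-\tau)^{p-1}}{\xi_2^p-1}>0
\end{equation}
and
\begin{equation}\label{scalar}
(\tau-x)^{\pw}\geq c\,(1-|x|^p)\quad\text{for all }x\in\R .
\end{equation}
\end{Lemma}

\begin{proof}
For $0<\alpha<1$ and $x,y\in\R$, H\"older's inequality for the vectors $(\alpha^{1/p'}x,\beta^{1/p'}y)$ and $(\alpha^{1/p},\beta^{1/p})$ reads
\begin{equation}\label{holder}
\alpha x+\beta y\leq C(\alpha)\bigg(\frac{\alpha^{p-1}|x|^p+\beta^{p-1}|y|^p}{\alpha^{p-1}+\beta^{p-1}}\bigg)^{1/p}.
\end{equation}
Equality holds when $(x,y)$ is a positive multiple of $(\alpha^{p'-2},\beta^{p'-2})$.

Given $x<\tau<y$, take the weights for which $\alpha x+\beta y=\tau$, namely $\alpha=\frac{y-\tau}{y-x}$ and $\beta=\frac{\tau-x}{y-x}$. Since $C(\alpha)\leq\tau$, the quotient in \eqref{holder} is at least $1$. Equivalently,
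\begin{equation}\label{twopoint}
(y-\tau)^{p-1}(1-|x|^p)\leq(\tau-x)^{p-1}(y^p-1),\qquad x<\tau<y .
\end{equation}

Next choose $\alpha$ with $C(\alpha)=\tau$. Then $0<\alpha<1$, because $C(0)=C(1)=1$. Let $(\xi_1,\xi_2)$ be the positive multiple of $(\alpha^{p'-2},\beta^{p'-2})$ for which $\alpha\xi_1+\beta\xi_2=\tau$. Since $p'\neq2$ and $C(1/2)=1$, we have $\xi_1\neq\xi_2$, and by interchanging $\alpha$ and $\beta$ we may assume that $\xi_1<\xi_2$. For this pair \eqref{holder} is an equality, so the quotient in it equals $1$. Thus $\tau$ is a weighted mean of $\xi_1$ and $\xi_2$, while $1$ is a weighted mean of $\xi_1^p$ and $\xi_2^p$. It follows that $\xi_1<1<\tau<\xi_2$ and that \eqref{twopoint} is an equality at $(\xi_1,\xi_2)$. This proves \eqref{c}.

Setting $y=\xi_2$ in \eqref{twopoint} gives \eqref{scalar} on $(-\infty,\tau)$. Setting $x=\xi_1$ gives $(y-\tau)^{p-1}\leq c\,(y^p-1)$, which is \eqref{scalar} on $(\tau,\infty)$. At the point $\tau$ it holds by continuity.
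\end{proof}

We need this inequality in a homogeneous form, for complex numbers.

\begin{Lemma}\label{complex}
If $t\geq\tau$ and $a,b\in\C$, then
\[
\Re\big((ta-b)^{\pw}a\big)\geq c\,(|a|^p-|b|^p).
\]
\end{Lemma}

\begin{proof}
First let $a$ and $b$ be real. The case $a=0$ is clear. Otherwise the left side is $|a|^p(t-b/a)^{\pw}\geq|a|^p(\tau-b/a)^{\pw}$, and \eqref{scalar} applies.

For $u\in\C$ write $u_\theta=\Re(e^{i\theta}u)$, and let $\kappa=\int_{-\pi}^{\pi}|\cos\theta|^p\,d\theta$. Then
\begin{equation}\label{average}
\int_{-\pi}^{\pi}u_\theta^{\pw}v_\theta\,d\theta=\kappa\Re\big(u^{\pw}v\big),\qquad u,v\in\C .
\end{equation}
To see this, note that neither side changes when $u$ and $v$ are rotated by the same angle, so we may take $u\geq0$. The integrand is then $u^{p-1}|\cos\theta|^p\Re v$ plus an odd function of $\theta$.

For $a,b\in\C$, the real case gives
\[
(ta-b)_\theta^{\pw}\,a_\theta\geq c\,\big(a_\theta^{\pw}a_\theta-b_\theta^{\pw}b_\theta\big).
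\]
Integrate over $\theta$ and apply \eqref{average} to each of the three terms.
\end{proof}

\begin{Proposition}\label{excluded}
$\Omega_p\cap\frac1\tau\overline{\D}=\varnothing$.
\end{Proposition}

\begin{proof}
Let $t\geq\tau$, and let $f(z)=\sum a_kz^k$ belong to $\ell^p_A$ with $a_0\neq0$. By Lemma \ref{complex},
\[
\Re E_t(f)\geq c\sum_{k=0}^\infty\big(|a_k|^p-|a_{k+1}|^p\big)=c\,|a_0|^p>0 .
\]
Hence $1/t\notin\Omega_p$ by Lemma \ref{criterion}(b). Part (a) of that lemma takes care of the rest of the closed disk.
\end{proof}

\section{Zeros outside the excluded disk}

By \eqref{c}, equality holds in \eqref{scalar} at $\xi_1$ and at $\xi_2$. This suggests trying coefficients that first grow with ratio $\xi_2$ and then decay with ratio $\xi_1$.

\begin{Proposition}\label{attained}
If $0<t<\tau$, there is a polynomial $f$ with $f(0)=1$ and $p_{1,f}(1/t)=0$.
\end{Proposition}

\begin{proof}
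For $N\geq1$ and $s\geq0$, let $f_{N,s}$ be the polynomial whose coefficients are
\[
1,\ s,\ \ldots,\ s^N,\ s^N\xi_1,\ \ldots,\ s^N\xi_1^N .
\]
Then
\[
E_t(f_{N,s})=(t-s)^{\pw}\sum_{k=0}^{N-1}s^{kp}+s^{Np}\Big((t-\xi_1)^{\pw}\sum_{k=0}^{N-1}\xi_1^{kp}+t^{p-1}\xi_1^{Np}\Big).
\]
This is a real continuous function of $s$, equal to $t^{p-1}>0$ at $s=0$. At $s=\xi_2$, summing the geometric series gives
\[
\lim_{N\to\infty}\frac{E_t(f_{N,\xi_2})}{\xi_2^{Np}}=\frac{(t-\xi_2)^{\pw}}{\xi_2^p-1}+\frac{(t-\xi_1)^{\pw}}{1-\xi_1^p}.
\]
The right side is strictly increasing in $t$ and vanishes at $t=\tau$ by \eqref{c}, so it is negative. Fix $N$ with $E_t(f_{N,\xi_2})<0$. The intermediate value theorem provides $s\in(0,\xi_2)$ with $E_t(f_{N,s})=0$, and Lemma \ref{criterion}(c) applies to $f=f_{N,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{bounds} gives $1<\tau<2$, and Proposition \ref{excluded} excludes the points with $|z|\leq 1/\tau$. Every other point is obtained from Proposition \ref{attained} on replacing $f(z)$ by $f(e^{i\theta}z)$.
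\end{proof}

\section{The implicit description of the radius}\label{implicit}

The characterization of $\tau_p$ in \cite[Theorem 8.7]{CRS} also follows from Lemma \ref{key}.

\begin{Proposition}\label{old}
For $t>1$, the equation $x^{p-1}(pt-x)=p-1$ has exactly two positive roots $x_1<x_2$. The condition
\begin{equation}\label{balance}
(pt-x_1)|t-x_1|^{p-2}=(pt-x_2)|t-x_2|^{p-2}
\end{equation}
holds if and only if $t=\tau$, and in that case $x_1=\xi_1$ and $x_2=\xi_2$.
\end{Proposition}

\begin{proof}
On $[0,\infty)$, the function $g(x)=x^{p-1}(pt-x)-(p-1)$ increases up to $(p-1)t$ and decreases afterwards. It is negative at $0$ and $pt$, and positive at $1$ and $t$. So it has exactly two zeros, which satisfy $x_1<1<t<x_2$, and it is positive precisely between them. For positive $x\neq1$ put
\[
Q_t(x)=\frac{(t-x)^{\pw}}{1-x^p},\quad\text{so that}\quad Q_t'(x)=\frac{|t-x|^{p-2}g(x)}{(1-x^p)^2}\quad(x\neq t).
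\]
Thus $Q_t$ has a minimum $m(t)$ on $(0,1)$, attained only at $x_1$, and a maximum $M(t)$ on $(1,\infty)$, attained only at $x_2$. The equation $g(x_j)=0$ yields
\[
\frac{t-x_j}{1-x_j^p}=\frac{p-1}{p\,x_j^{p-1}}=\frac{pt-x_j}{p},
\]
so \eqref{balance} says that $m(t)=M(t)$. As a function of $t$, $Q_t(x)$ is strictly increasing when $x<1$ and strictly decreasing when $x>1$. Hence $m-M$ is strictly increasing and has at most one zero. Finally, Lemma \ref{key} shows that $m(\tau)=Q_\tau(\xi_1)=c=Q_\tau(\xi_2)=M(\tau)$.
\end{proof}

The same theorem of \cite{CRS} identifies $\tau_p$ with $\lim_{d\to\infty}T_{d,p}$, where $1/T_{d,p}$ is the infimum of the moduli of the zeros of $p_{1,f}$ over $f\in\mathscr{P}_d$ with $f(0)\neq0$. Since $T_{d,p}$ is nondecreasing in $d$, this is immediate from Propositions \ref{excluded} and \ref{attained}.

Formula \eqref{tau} is symmetric in $p$ and $p'$, and therefore $\Omega_p=\Omega_{p'}$. Franchetti's evaluations of the maximum (see \cite[Section 1]{SS}) give
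\begin{align*}
\tau_3=\tau_{3/2}&=\tfrac13\big(17+7\sqrt7\big)^{1/3}\approx1.0957,\\
\tau_4=\tau_{4/3}&=\big(1+\tfrac23\sqrt3\big)^{1/4}\approx1.21157 .
\end{align*}
The second value agrees with the numerical one in \cite{CRS}.

\section{Further directions}

The last section of \cite{CRS} raises the same problem for weighted norms $\big(\sum\omega_k|a_k|^p\big)^{1/p}$. Suppose that the weights are positive and nondecreasing, with $\omega_{k+1}/\omega_k$ bounded. The proof of Lemma \ref{criterion} goes through once the $k$th term of $E_t(f)$ is multiplied by $\omega_{k+1}$. For $t\geq\tau$, Lemma \ref{complex} shows that the real part of the new series is at least
\[
c\,\omega_1|a_0|^p+c\sum_{k=1}^\infty(\omega_{k+1}-\omega_k)|a_k|^p>0 .
\]
So $\frac1\tau\overline{\D}$ is free of zeros in these spaces as well. For decreasing weights the last sum has the wrong sign, and another idea is needed.

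Our argument depends on the norm being a sum over Taylor coefficients. It does not address the Hardy spaces $H^p$ with $p\neq2$, for which the existence of zeros in $\overline{\D}$ is recorded as an open problem in \cite{BCFKMM}.

\end{document}
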